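\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\ord}{\operatorname{ord}}

\title{$S$-parts of linear recurrence sequences\\ without the Subspace Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite set $S$ of primes, let $[m]_S$ be the largest divisor of the non-zero integer $m$ that is composed of primes in $S$. Bugeaud and Evertse deduced from the $p$-adic Subspace Theorem that a non-degenerate integer recurrence sequence with at least two characteristic roots satisfies $[u_n]_S=|u_n|^{\delta+o(1)}$, with an explicit $\delta$. We give a short, self-contained proof based on the box principle and discriminants. We also obtain their effective estimate for sequences with a dominant root from one determinant, without quoting any bound for linear forms in logarithms.
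\end{abstract}

\section{Introduction and results}

Consider a sequence of integers $(u_n)_{n\ge0}$ satisfying
\[
u_n=a_1u_{n-1}+\cdots+a_ku_{n-k}\qquad(n\ge k),
\]
where $a_1,\ldots,a_k\in\Z$ and $a_k\ne0$. If $\alpha_1,\ldots,\alpha_t$ are the distinct complex roots of $X^k-a_1X^{k-1}-\cdots-a_k$ and $K$ is the field they generate, then
\begin{equation}\label{sum}
u_n=f_1(n)\alpha_1^n+\cdots+f_t(n)\alpha_t^n
\end{equation}
with $f_i\in K[X]$. Our standing assumptions are that $t\ge2$, that no $f_i$ is zero, and that the sequence is \emph{non-degenerate}: no quotient $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity.

Fix a finite, non-empty set of primes $S=\{q_1,\ldots,q_s\}$. The \emph{$S$-part} of a non-zero integer $m$ is $[m]_S=\prod_{p\in S}|m|_p^{-1}$. Mahler \cite{Ma66} showed that $[u_n]_S=|u_n|^{o(1)}$ for a family of binary sequences, and Bugeaud and Evertse \cite[Theorem 1.1]{BE} settled the general case. To state their theorem, extend each $|\cdot|_p$ to $K$ and put
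\[
\delta=-\frac{\sum_{p\in S}\log\max_i|\alpha_i|_p}{\log\max_i|\alpha_i|}.
\]

\begin{theorem}\label{main}
For every $\varepsilon>0$ and all sufficiently large $n$,
\[
|u_n|^{\delta-\varepsilon}\le[u_n]_S\le|u_n|^{\delta+\varepsilon}.
\]
If $\gcd(q_1\cdots q_s,a_1,\ldots,a_k)=1$, then $\delta=0$, so that $[u_n]_S\le|u_n|^\varepsilon$ for all sufficiently large $n$.
\end{theorem}

Our main purpose is to give a simple proof of this theorem. The difficulty is to exclude exponential cancellation in \eqref{sum}, at finite and infinite places alike. This was first done by van der Poorten and Schlickewei \cite{PS} and by Evertse \cite{Ev} with the $p$-adic Subspace Theorem, which also underlies later treatments such as \cite{FH,No}. The proof in \cite{BE} quotes Evertse's theorem on sums of $S$-units and the Skolem--Mahler--Lech theorem. The recent preprints of Baccetti \cite{Bac} and of He and Jian \cite{HJ} give effective bounds for cancellation. They take as input an arithmetic Jacobian inequality from OpenAI's work on Vojta's conjecture.

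We use none of these results, nor Roth's lemma, successive minima or intersection theory. The textbook facts that we need are listed at the start of Section 2. Even the finiteness of the set of zeros of $(u_n)$ comes out of the proof. Like that of \cite{BE}, our proof is ineffective.

The outline is that of Roth \cite{Ro} and Ridout \cite{Ri}, with blocks of variables in place of single variables, as in Faltings and W\"ustholz \cite{FW}. There the non-vanishing step requires Faltings's product theorem \cite{Fa}. Two observations let us avoid it. First, repeated discriminants turn a polynomial vanishing to high order into a relation of bounded degree and small height within one block (Lemma \ref{zero}). Secondly, all such relations can be removed in advance by choosing a transcendence basis. Comparing a polynomial with its derivative is familiar from the product theorem and from work on Dyson's lemma; see \cite{Vi}. Coefficients of small height are the moving targets of Vojta \cite{Vo}, and a field of elements of small height in a nonstandard model is used in \cite{HJ}, following OpenAI.

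Bugeaud and Evertse also derived an effective estimate from Matveev's theorem \cite{Mat}. This too has a short direct proof.

\begin{theorem}\label{eff}
Suppose that $|\alpha_1|>|\alpha_i|$ for $i\ge2$. One can compute $c_1,c_2>0$ from the sequence and $S$ such that
\[
[u_n]_S\le|u_n|^{1-c_1}
\]
whenever $n\ge c_2$ and $u_n\ne f_1(n)\alpha_1^n$.
\end{theorem}

The proviso $u_n\ne f_1(n)\alpha_1^n$ is absent from the statement of Theorem 1.2 in the 2016 preprint of \cite{BE}, but it is assumed in the proof given there. By Section 2, it excludes only finitely many $n$. It can be dropped if $\alpha_1\notin\Z$: conjugating $u_n=f_1(n)\alpha_1^n$ then gives $f_1(n)\alpha_1^n=f_i(n)\alpha_i^n$ for some $i\ge2$, which bounds $n$ effectively. Dropping it in general amounts to bounding the zeros of an arbitrary non-degenerate recurrence sequence $(w_n)$, as one sees from $u_n=2^{gn}+w_n$ with $g$ large and $S=\{2\}$. That is the Skolem problem, treated in \cite{Bac}; our method does not solve it.

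For Theorem \ref{eff} we reduce to two logarithms by Dirichlet's theorem, an idea of Bombieri \cite{Bo} used also by Bilu and Bugeaud \cite{BB}. We then apply Laurent's interpolation determinants \cite{La}, with Feldman's binomial polynomials. Numbers close to $1$ are known to be favourable in this method. Here they reduce the zero estimate to a comparison of leading coefficients, and the analytic estimate to Taylor's formula.

\section{Proof of Theorem \ref{main}}

In this section $K$ is any number field, of degree $d$. For a place $v$ of $K$, the absolute value $|\cdot|_v$ extends the usual or a $p$-adic absolute value of $\Q$. We write $h$ for the absolute logarithmic Weil height. For a non-zero $P\in\Z[X_1,\ldots,X_\ell]$, let $L(P)$ be the sum of the absolute values of its coefficients and $M(P)$ its Mahler measure. We use the following elementary facts; see \cite[Chapters 1 and 2]{BG} and \cite{Ma62}.

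\begin{itemize}
\item \emph{Kronecker's theorem.} If $x\ne0$ and $h(x)=0$, then $x$ is a root of unity.

\item \emph{Liouville's inequality.} We have $\bigl|\log|x|_v\bigr|\le d\,h(x)$ for $x\in K^*$. Hence, if $x\in K^\ell$ and $P(x)\ne0$,
\begin{equation}\label{liou}
\log|P(x)|_v\ge-d\Bigl(\log L(P)+\sum_i h(x_i)\deg_{X_i}P\Bigr).
\end{equation}

\item \emph{Mahler's inequalities.} The measure $M$ is multiplicative, and
\[
1\le M(P)\le L(P)\le2^{\sum_i\deg_{X_i}P}M(P).
\]

\item \emph{Siegel's lemma.} A system of at most $V/2$ homogeneous linear equations in $V$ unknowns, with integer coefficients of absolute value at most $H$, where $H\ge1$, has a non-zero integer solution with entries of absolute value at most $VH$.
\end{itemize}

We begin with the zero estimate. Fix a point $y\in K^\ell$, a real number $\lambda>0$, and weights $w_1,\ldots,w_\ell\ge\lambda$ for the variables. Let $\ord P$ be the least value of $\sum_iw_i\tau_i$ over the monomials $Z^\tau$ occurring in $P(y+Z)$, with $\ord0=\infty$. For non-zero $P\in\Z[X_1,\ldots,X_\ell]$, define its size by
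\[
\sigma(P)=\sum_iw_i\deg_{X_i}P+\lambda\log M(P).
\]
Both $\ord$ and $\sigma$ are non-negative and additive on products. Mahler's inequalities give
\begin{equation}\label{length}
\lambda\log L(P)\le\sigma(P).
\end{equation}

\begin{lemma}\label{zero}
Let $0<\eta\le1$ and $\theta=(\eta/80)^{2^\ell}$. Suppose that $\ord P>\eta\,\sigma(P)$ for some non-zero $P\in\Z[X_1,\ldots,X_\ell]$. Then there is a non-zero $G\in\Z[X_1,\ldots,X_\ell]$ such that $G(y)=0$ and every variable occurring in $G$ has weight at least $\theta\,\sigma(G)$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ the hypothesis cannot hold. Let $\ell\ge1$. By additivity, some irreducible factor $G$ of $P$ satisfies $\ord G>\eta\sigma$, where $\sigma=\sigma(G)$. In particular $G(y)=0$, so $G$ is not constant. Among the variables occurring in $G$, let $X$ have the least weight $w$. If $w\ge\eta\sigma/2$, we are done.

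Otherwise both $G$ and $G'=\partial G/\partial X$ have order greater than $\eta\sigma/2$. Put $g=\deg_XG$, so that $gw\le\sigma$, and let $R$ be the resultant of $G$ and $G'$ with respect to $X$. It is an integer polynomial in the other $\ell-1$ variables, and it is non-zero because $G$ is irreducible. Up to sign, it is the determinant whose $2g-1$ rows list the coefficients of $1,X,\ldots,X^{2g-2}$ in
\[
X^iG\quad(0\le i<g-1),\qquad X^iG'\quad(0\le i<g).
\]
Thus each partial degree of $R$ is at most $2g$ times that of $G$, and
\[
M(R)\le L(R)\le L(G)^{g-1}L(G')^g\le g^gL(G)^{2g}.
\]
Using \eqref{length} and $\lambda\log g\le wg\le\sigma$, we get $\sigma(R)\le5g\sigma$.

To estimate $\ord R$, move $y$ to the origin; resultants commute with translations. The entries in the column of $X^a$ then have order greater than $\eta\sigma/2-aw$. For $0\le a\le\eta g/4$ this is at least $\eta\sigma/4$. There are more than $\eta g/4$ such columns, and all other entries have non-negative order. Therefore
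\[
\ord R>\frac{\eta^2g\sigma}{16}\ge\frac{\eta^2}{80}\,\sigma(R).
\]
Apply the induction hypothesis to $R$. Replacing $(\ell,\eta)$ by $(\ell-1,\eta^2/80)$ does not change $\theta$.
\end{proof}

Next we rule out cancellation between terms of equal size.

\begin{proposition}\label{cancel}
Let $v$ be a place of $K$, and let $U_n=\sum_{i=1}^tf_i(n)\beta_i^n$, where $f_i\in K[X]$, $\beta_i\in K$ and $|\beta_i|_v=1$. For every $\varepsilon>0$, only finitely many positive integers $n$ satisfy
\begin{equation}\label{bad}
0<|U_n|_v<e^{-2\varepsilon n}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that there are infinitely many, and fix a non-principal ultrafilter on the set of these $n$. Limits and the words ``almost all'' refer to this ultrafilter.

\medskip\noindent
\emph{Step 1. Removing relations of small height.}
Sequences in $K$, identified when they agree for almost all $n$, form a field. The integer sequences $(x_n)$ with $\lim n^{-1}\log(1+|x_n|)=0$ form a subring $\mathcal A$, which contains $\Z$ and the sequence $(n)$. Let $Y_i$ be the class of $(\beta_i^n)$. Renumber so that $Y=(Y_1,\ldots,Y_r)$ is a maximal subfamily algebraically independent over the fraction field of $\mathcal A$. Write $\beta^n=(\beta_1^n,\ldots,\beta_r^n)$.

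The class $U$ of $(U_n)$ is non-zero and algebraic over the fraction field of $\mathcal A[Y]$. Hence
\[
F(Y)=U\,F^*(Y,U)
\]
for some polynomials $F\ne0$ and $F^*$ over $\mathcal A$. Represent them by sequences of integer polynomials $F_n$ and $F_n^*$ of bounded degree. Let $D\ge1$ be an integer bounding the partial degrees of the $F_n$. As $|\beta_i|_v=1$ and $|U_n|_v<1$, we have $|F_n^*(\beta^n,U_n)|_v\le e^{\varepsilon n}$ for almost all $n$. So $\lim n^{-1}\log L(F_n)=0$ and, for almost all $n$,
\begin{equation}\label{small}
F_n\ne0,\qquad|F_n(\beta^n)|_v\le e^{-\varepsilon n}.
\end{equation}
This forces $r\ge1$, since $|x|_v\ge1/|x|$ for a non-zero integer $x$.

Moreover, for every $\Delta\ge1$ there is $c(\Delta)>0$ such that, for almost all $n$, all non-zero $G\in\Z[X_1,\ldots,X_r]$ satisfy
\begin{equation}\label{generic}
\deg G\le\Delta\ \text{ and }\ G(\beta^n)=0
\quad\Longrightarrow\quad\log L(G)\ge c(\Delta)\,n.
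\end{equation}
Indeed, let $\mu_n$ be the least value of $\log L(G)$ among the $G$ on the left, or $\infty$ if there are none. If $\lim\mu_n/n$ were zero, the minimizing polynomials would define a non-zero polynomial over $\mathcal A$ vanishing at $Y$.

\medskip\noindent
\emph{Step 2. The auxiliary polynomial.}
Let $m$ be any positive integer. Put
\[
\eta=\frac1{r(m+2)},\qquad\theta=(\eta/80)^{2^{rm}},\qquad
c=c(1/\theta),\qquad\lambda=1+\frac1{c\theta}.
\]
Almost all $n$, and thus infinitely many, satisfy \eqref{small}, \eqref{generic} with $\Delta=1/\theta$, and $1+\log L(F_n)\le n/(m\lambda)$. Choose $n_1,\ldots,n_m$ among them with $n_{j+1}>n_j/\theta$. Note that $n_j\ge\lambda$. Set
\[
N=2rD\,n_1\cdots n_m,\quad d_j=\frac N{n_j},\quad g_j=\frac{d_j}{2rD},\quad
V=\prod_jd_j^{\,r},\quad H=\prod_jL(F_{n_j})^{g_j}.
\]
Our choices give $\sum_jd_j(1+\log L(F_{n_j}))\le N/\lambda$, whence
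\begin{equation}\label{VH}
VH\le e^{rN/\lambda},\qquad2^{r(d_1+\cdots+d_m)}\le e^{rN}.
\end{equation}

Take $m$ blocks of variables $\mathbf X_j=(X_{j1},\ldots,X_{jr})$. The polynomials in $\Q[\mathbf X_j]$ with all partial degrees less than $d_j$ form a space of dimension $d_j^{\,r}$. It contains the linearly independent polynomials
\[
X_{j1}^{\nu_1}\cdots X_{jr}^{\nu_r}\,F_{n_j}(\mathbf X_j)^{g_j}
\qquad(0\le\nu_i<d_j-Dg_j),
\]
which we call \emph{marked}. Complete them to a basis by monomials. The marked elements make up a proportion $(1-\frac1{2r})^r\ge\frac12$ of this basis.

Multiplying one basis element from each block gives $V$ linearly independent integer polynomials $B$, each with $L(B)\le H$. Call $B$ \emph{good} if at least $m/2$ of its $m$ factors are marked. At least $V/2$ of the products are good.

These products are combinations of the $V$ monomials $X^\nu=\prod X_{ji}^{\nu_{ji}}$ with $0\le\nu_{ji}<d_j$. At the point $y=(\beta^{n_1},\ldots,\beta^{n_m})$ such a monomial takes the value
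\[
y^\nu=\beta_1^{b_1(\nu)}\cdots\beta_r^{b_r(\nu)},\qquad b_i(\nu)=\sum_jn_j\nu_{ji}.
\]
For uniformly random $\nu$, each $b_i(\nu)$ is a sum of $m$ independent variables with values in $[0,N]$, so its variance is at most $mN^2/4$. Call $X^\nu$ \emph{balanced} if every $b_i(\nu)$ is within $\sqrt{rm}\,N$ of its mean. By Chebyshev's inequality, at most $V/4$ monomials are unbalanced.

Siegel's lemma now provides a non-zero polynomial
\[
P=\sum_{B\text{ good}}x_BB=\sum_{X^\nu\text{ balanced}}p_\nu X^\nu,
\qquad x_B\in\Z,\quad|x_B|\le VH.
\]
By \eqref{VH}, it satisfies $L(P)\le(VH)^2\le e^{2rN/\lambda}$.

\medskip\noindent
\emph{Step 3. Non-vanishing.}
Give the variables of block $j$ the weight $n_j$. Then $\sigma(P)\le rmN+2rN=N/\eta$. We claim that $\ord P\le N$ at $y$.

If not, take $G$ from Lemma \ref{zero}, and let $j$ be the first block that occurs in $G$. Then $\sigma(G)\le n_j/\theta$. The variables of later blocks have weight greater than this, so $G$ involves only $\mathbf X_j$. It follows that $G(\beta^{n_j})=0$, that $\deg G\le1/\theta$, and, by \eqref{length}, that $\log L(G)\le n_j/(\theta\lambda)<cn_j$. This contradicts \eqref{generic} and proves the claim.

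Let a tilde denote the substitution $X_{ji}=\beta_i^{n_j}(1+Z_{ji})$, and put $w(\tau)=\sum_{j,i}n_j\tau_{ji}$. By the claim, some monomial $Z^\tau$ with $w(\tau)\le N$ has a non-zero coefficient $\gamma$ in $\widetilde P$.

\medskip\noindent
\emph{Step 4. Two estimates for $\gamma$.}
We have
\[
\gamma=\sum_{X^\nu\text{ balanced}}p_\nu\prod_{j,i}\binom{\nu_{ji}}{\tau_{ji}}\cdot
\beta_1^{b_1(\nu)}\cdots\beta_r^{b_r(\nu)}.
\]
Remove a common monomial in the $\beta_i$, which does not change $|\gamma|_v$. What remains is an integer polynomial in $\beta_1,\ldots,\beta_r$ with partial degrees at most $2\sqrt{rm}\,N$ and, by \eqref{VH}, with $L\le e^{3rN}$. So \eqref{liou} gives
\begin{equation}\label{lower}
\frac{\log|\gamma|_v}N\ge-d\Bigl(3r+2\sqrt{rm}\,\sum_{i=1}^rh(\beta_i)\Bigr).
\end{equation}

For the upper bound we use the submultiplicative norm
\[
\Bigl\|\sum_\rho z_\rho Z^\rho\Bigr\|=\sum_\rho|z_\rho|_v\,e^{-\varepsilon w(\rho)}.
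\]
Clearly $\|\widetilde X_{ji}\|\le2$. In $\widetilde F_{n_j}$, taken in block $j$, the constant term is bounded by \eqref{small} and every other monomial has weight at least $n_j$. Hence
\[
\|\widetilde F_{n_j}\|\le\bigl(1+(2^{rD}-1)L(F_{n_j})\bigr)e^{-\varepsilon n_j}
\le2^{rD}L(F_{n_j})\,e^{-\varepsilon n_j}.
\]
Since $n_jg_j=N/(2rD)$, every good $B$ satisfies
\[
\|\widetilde B\|\le2^{r(d_1+\cdots+d_m)}H\,e^{-\varepsilon mN/(4rD)}.
\]
Summing over $B$, and using \eqref{VH} and $|\gamma|_v\le e^{\varepsilon N}\|\widetilde P\|$, we obtain
\begin{equation}\label{upper}
\frac{\log|\gamma|_v}N\le\varepsilon+3r-\frac{\varepsilon m}{4rD}.
\end{equation}
The numbers $r$ and $D$ were fixed before $m$. For large $m$, \eqref{lower} and \eqref{upper} are incompatible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider any sum \eqref{sum} with $t\ge1$, non-zero $f_i\in K[X]$, and $\alpha_i\in K^*$ such that no $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity. Its values need not be integers. We show by induction on $t$ that $u_n\ne0$ for large $n$, and that at every place $v$
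\begin{equation}\label{growth}
\log|u_n|_v=n\log\max_i|\alpha_i|_v+o(n)\qquad(n\to\infty).
\end{equation}
For $t=1$ this follows from $h(f_1(n))=O(\log n)$. Let $t\ge2$.

Suppose first that the $|\alpha_i|_v$ are not all equal. The induction hypothesis applies to the sum of the terms with $|\alpha_i|_v$ maximal. The remaining terms are exponentially smaller, so $u_n\ne0$ for large $n$ and \eqref{growth} holds at $v$. By Kronecker's theorem applied to $\alpha_1/\alpha_2$, such a place exists. The non-vanishing is therefore proved.

Suppose next that the $|\alpha_i|_v$ are all equal. The upper bound in \eqref{growth} is the triangle inequality. As we know that $u_n\ne0$ for large $n$, the lower bound is Proposition \ref{cancel} with $\beta_i=\alpha_i/\alpha_1$. This completes the induction.

Return to the integer sequence of the theorem and put $A=\max_i|\alpha_i|$. The $\alpha_i$ are non-zero algebraic integers, permuted by conjugation and not all roots of unity, so $A>1$ by Kronecker's theorem. From \eqref{growth},
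\[
\log|u_n|=n\log A+o(n),\qquad
\log[u_n]_S=-\sum_{p\in S}\log|u_n|_p=\delta n\log A+o(n).
\]
Thus $\log[u_n]_S/\log|u_n|$ tends to $\delta$, which is the first assertion. Finally, if $\delta\ne0$, then $\max_i|\alpha_i|_p<1$ for some $p\in S$. By Vi\`ete's formulas, this $p$ divides all of $a_1,\ldots,a_k$.
\end{proof}

\section{Proof of Theorem \ref{eff}}

The inequality that we need is a special case of a theorem of Baker \cite{Bak}. We prove it directly from \eqref{liou}.

\begin{proposition}\label{logs}
Let $\gamma_1,\ldots,\gamma_r$ be positive real elements of a number field $K\subset\C$, and let $\kappa>0$. One can compute $c,B_0>0$ with the following property. Let $B\ge B_0$, let $b_1,\ldots,b_r$ be integers with $|b_i|\le B$, and let $\mu\in K$ be real and positive with $h(\mu)\le cB$. If
\[
\Lambda=\log(\mu\gamma_1^{b_1}\cdots\gamma_r^{b_r})
\]
is non-zero, then $|\Lambda|>e^{-\kappa B}$.
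\end{proposition}

\begin{proof}
Implied constants are effective and depend only on $K$ and $\gamma_1,\ldots,\gamma_r$. Take an integer $E\ge6$, large in terms of these data and $\kappa$, so that in particular $T=\lceil e^{\kappa E}\rceil\ge E$. Put $c=T^{-r-1}$. Let $B$ be large in terms of $E$ and $T$, and suppose that $0<|\Lambda|\le e^{-\kappa B}$.

\medskip\noindent
\emph{Step 1. Reduction to two logarithms.}
Dirichlet's theorem gives integers $\ell,p_1,\ldots,p_r$ with $1\le\ell\le T^r$ and $|\ell b_i/B-p_i|\le1/T$. Put
\[
Q=\lfloor B/\ell\rfloor,\qquad z=\prod_i\gamma_i^{p_i},\qquad
a=\mu^{-1}\prod_i\gamma_i^{Qp_i-b_i},
\]
so that $\Lambda=Q\log z-\log a$. We have $|p_i|\le\ell$ and $|Qp_i-b_i|\le B/(\ell T)+\ell\le2B/(\ell T)$. Also $h(\mu)\le B/(\ell T)$. Consequently
\begin{equation}\label{za}
h(z)=O(\ell),\qquad h(a)=O\Bigl(\frac B{\ell T}\Bigr),\qquad
|\log z|\le\frac{1+|\log a|}Q=O\Bigl(\frac1T\Bigr).
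\end{equation}
Moreover $z\ne1$. Otherwise $0<|a-1|\le2e^{-\kappa B}$, whereas \eqref{liou} gives $\log|a-1|\ge-O(B/T)$; this is impossible for large $E$.

\medskip\noindent
\emph{Step 2. A non-zero determinant.}
Put $J=\lfloor B/E\rfloor$ and $R=\lceil3J/\ell\rceil$. For large $B$ we have $\ell\le J$, $R\ell\le4J$ and $R<Q$. The integers
\[
x=i+jQ\qquad(0\le i\le R,\ 0\le j<\ell)
\]
are then distinct and lie in $[0,B]$. Use them to index the columns of the matrix with the $3J$ rows
\[
\binom x\nu\quad(0\le\nu<2J),\qquad\binom x\nu z^ia^j\quad(0\le\nu<J).
\]
These rows are linearly independent. Indeed, a relation gives polynomials $\varphi,\psi$, of degrees less than $2J$ and $J$, with $\varphi(x)=\psi(x)z^ia^j$ in every column. The polynomial
\[
\varphi(X+1)\psi(X)-z\,\varphi(X)\psi(X+1)
\]
has degree less than $3J$ and vanishes at the $R\ell\ge3J$ points with $i<R$, so it is zero. Since $z\ne1$, the leading coefficients show that $\varphi$ or $\psi$ is zero. The other then vanishes at every $x$ and is zero too.

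Let $\Delta$ be a non-zero minor of order $3J$. The binomial coefficients above are at most $B^\nu/\nu!\le(2E)^{2J}e^J=E^{O(J)}$. Thus $\Delta$ is an integer polynomial in $z$ and $a$, with partial degrees at most $JR$ and $J\ell$, and with $L\le E^{O(J^2)}$. By \eqref{za}, both $JR\,h(z)$ and $J\ell\,h(a)$ are $O(J^2)$. So \eqref{liou} gives
\begin{equation}\label{detlower}
|\Delta|\ge E^{-O(J^2)}.
\end{equation}

\medskip\noindent
\emph{Step 3. The determinant is too small.}
We have $z^ia^j=\exp(x\log z-j\Lambda)$, where $|x\log z|=O(JE/T)=O(J)$. Let $\pi(X)=\sum_{\nu<J}(X\log z)^\nu/\nu!$. By Taylor's formula and the choice of $T$,
\[
|z^ia^j-\pi(x)|\le e^{|x\log z|}\Bigl(\frac{|x\log z|^J}{J!}+2\ell|\Lambda|\Bigr)
\le E^{O(J)}e^{-\kappa EJ}.
\]
For $\nu<J$ the row $\binom x\nu\pi(x)$ is a linear combination of the first $2J$ rows. Subtract it from the row $\binom x\nu z^ia^j$. This leaves $\Delta$ unchanged and makes all entries of its last $J$ rows at most $E^{O(J)}e^{-\kappa EJ}$ in absolute value. Hence
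\[
|\Delta|\le E^{O(J^2)}e^{-\kappa EJ^2}.
\]
With \eqref{detlower} this gives $\kappa E=O(\log E)$, which is false once $E$ exceeds a computable bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eff}]
Complex conjugation fixes the dominant root $\alpha_1$, and hence also $f_1$. We can compute an integer $C\ge1$ and a number $\kappa>0$ such that, beyond a computable value of $n$,
\[
f_1(n)\ne0,\qquad|u_n|\le2^{Cn},\qquad
\Bigl|\frac{u_n}{f_1(n)\alpha_1^n}-1\Bigr|\le\tfrac12e^{-\kappa Cn}.
\]
Write $[u_n]_S=q_1^{b_1}\cdots q_s^{b_s}$ and $W=|u_n|/[u_n]_S$. Then $0\le b_i\le Cn$, and
\[
\frac{u_n}{f_1(n)\alpha_1^n}=\mu\,q_1^{b_1}\cdots q_s^{b_s}|\alpha_1|^{-n},
\qquad\mu=\frac W{|f_1(n)|}.
\]
If $u_n\ne f_1(n)\alpha_1^n$, the logarithm $\Lambda$ of this number satisfies $0<|\Lambda|\le e^{-\kappa Cn}$. For large $n$, Proposition \ref{logs} with $B=Cn$ therefore yields
\[
cCn<h(\mu)\le\log W+O(\log n).
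\]
Beyond a computable value of $n$ this gives $W\ge2^{cCn}\ge|u_n|^c$. The theorem follows with $c_1=c$.
\end{proof}

\end{document}
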